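\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eom}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\df}{\coloneqq}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Exp}{\mathbb{E}}

\begin{document}

\title[Uniqueness for viscous HJB equations]
{Uniqueness for viscous HJB equations\\ with an arbitrary coercive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
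For $\gamma\in(1,2)$, the equation
$-\Delta u+\frac1\gamma\abs{Du}^\gamma=f-\lambda$ in $\Rd$ is known to have only one
positive solution, up to an additive constant, if $f$ is coercive and $\abs{Df}$ is
dominated by $1+\abs{f}^{2-1/\gamma}$. This is a theorem of Arapostathis, Biswas and
Caffarelli. We show that no condition on $Df$ is needed: existence and uniqueness hold
for every measurable, locally bounded, coercive $f$.
Uniqueness follows from a comparison theorem, valid for all $\gamma>1$ and all convex
Hamiltonians of growth $\abs{p}^\gamma$ which are measurable in $x$, and in which the
subsolution is subject to no condition at infinity.
Coercivity can be relaxed to near-monotonicity, and the strict inequality in the
latter condition is sharp.
The proof rests on a new estimate for stationary Fokker--Planck equations:
for every $q\in(1,\infty)$, the $L^q(\nu)$ norm of the drift controls that of the
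logarithmic gradient of any probability solution $\nu$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the viscous Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{EP}
-\Delta u(x)+H\bigl(x,Du(x)\bigr)\,=\,f(x)-\lambda\,,\qquad x\in\Rd\,,\tag{\sf EP}
\end{equation}
in which both the function $u$ and the eigenvalue $\lambda\in\RR$ are unknown.
The model Hamiltonian is $H(x,p)=\frac1\gamma\abs{p}^\gamma$ with $\gamma>1$, and the
main case is that of a \emph{coercive} potential, meaning that $f(x)\to\infty$ as
$\abs{x}\to\infty$. Set
\[
\lambda^*\,\df\,\sup\,\bigl\{\lambda\in\RR\colon \text{\eqref{EP} has a subsolution}\bigr\}\,.
\]
For the model equation with a locally Lipschitz, coercive $f$, there are solutions for
every $\lambda\le\lambda^*$, and at least one solution is bounded from below
\cite{BM}. The question is whether there is only one of the latter kind.
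Since constants can be added to $u$, we speak of positive solutions, and uniqueness is
always understood modulo constants.

When $\gamma\ge2$, Barles and Meireles \cite{BM} give an affirmative answer for the model
equation with any such $f$. Their proof uses the Hopf--Cole transformation and does not
extend to $\gamma<2$. In the subquadratic range, Ichihara \cite{Ich} and Barles and
Meireles \cite{BM} obtain uniqueness when $f$ behaves like a power of $\abs{x}$, with a
matching bound on $Df$; see also \cite{Cir}. Arapostathis, Biswas and Caffarelli \cite{ABC}
weaken this to
\begin{equation}\label{E-ABC}
\abs{Df}\,\le\,\kappa_0\bigl(1+\abs{f}^{2-1/\gamma}\bigr)\,,
\end{equation}
and also treat smooth, strictly convex Hamiltonians with a bound on $D_xH$.
More recently, Quaas and Rodr\'iguez-Paredes \cite{QR} have shown, without
\eqref{E-ABC}, that one particular solution, the limit of the state constraint problems
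on balls, is the only subsolution bounded from below with its eigenvalue.
To exclude positive solutions with a smaller eigenvalue they assume \eqref{E-ABC} and
appeal to \cite{ABC}. As far as we know, \eqref{E-ABC} is the weakest condition under
which uniqueness has been proved for $\gamma<2$. It fails, for instance, for
$f(x)=\abs{x}^2+\sin\bigl(e^{\abs{x}^2}\bigr)$.

Our standing hypothesis is the following.

\medskip
\begin{itemize}
\item[\sf(H1)]
{\slshape The function $f$ is Borel measurable, locally bounded and bounded from below.
The Hamiltonian is Borel measurable, convex in $p$, and for some $\gamma>1$ and $h_0\ge1$,}
\[
h_0^{-1}\abs{p}^\gamma-h_0\,\le\,H(x,p)\,\le\,h_0\bigl(\abs{p}^\gamma+1\bigr)
\qquad\forall\,(x,p)\in\Rd\times\Rd\,.
\]
\end{itemize}
\medskip

We prove that, under {\sf(H1)} and for coercive $f$, equation \eqref{EP} has at most one
positive solution for every $\gamma>1$, and exactly one for $\gamma\in(1,2)$.
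Its eigenvalue is $\lambda^*$, and there is no other subsolution with this eigenvalue,
whether bounded from below or not (Theorem~\ref{T3.1}).
Thus all the conclusions of \cite[Theorem~2.1]{ABC} hold without \eqref{E-ABC}, and without
any continuity of $f$. In fact, coercivity is used only through the weaker
condition {\sf(H2)} below. Examples in Section~\ref{S3.1} show that neither the strict
inequality in {\sf(H2)} nor the convexity of $H$ can be dispensed with.

\subsection{Outline of the method}

We work with the linear program used in \cite{ABC}. Let $q\df\frac{\gamma}{\gamma-1}$, and
\[
L(x,\xi)\,\df\,\sup_{p\in\Rd}\,\bigl(\xi\cdot p-H(x,p)\bigr)\,,\qquad
F(x,\xi)\,\df\,f(x)+L(x,\xi)\,.
\]
By {\sf(H1)} we have $l_0^{-1}\abs{\xi}^q-l_0\le L(x,\xi)\le l_0(\abs{\xi}^q+1)$ for some $l_0>0$.
Denote by $\eom_F$ the set of probability measures $\mu$ on $\Rd\times\Rd$ such that
$\mu(F)\df\int F\,\D\mu<\infty$ and
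\begin{equation}\label{E-inv}
\int\bigl(-\Delta g(x)+\xi\cdot Dg(x)\bigr)\,\mu(\D x,\D\xi)\,=\,0
\qquad\forall\,g\in C_c^\infty(\Rd)\,.
\end{equation}
Both $\abs{f}$ and $\abs{\xi}^q$ are integrable under any such $\mu$.
The set $\eom_F$ is nonempty, since it contains
\begin{equation}\label{E-muphi}
\phi(x)^q\,\D x\;\delta_{-qD\phi(x)/\phi(x)}(\D\xi)
\end{equation}
for every nonnegative $\phi\in C_c^\infty(\Rd)$ with $\int\phi^q\,\D x=1$. Hence
\begin{equation}\label{LP}
\overline\lambda\,\df\,\inf_{\mu\in\eom_F}\,\mu(F)\tag{\sf LP}
\end{equation}
is finite. We write $\eom_F^*$ for the set of minimizers.
Our second hypothesis is a version of the near-monotone condition of ergodic control
\cite{ABG}. It holds trivially if $f$ is coercive.

\medskip
\begin{itemize}
\item[\sf(H2)]
$\displaystyle\overline\lambda\,<\,\lambda_\infty\,\df\,
\liminf_{\abs{x}\to\infty}\,\bigl(f(x)-H(x,0)\bigr)$.
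\end{itemize}
\medskip

The difficulty is to justify taking a solution $u$ as the test function in \eqref{E-inv}.
In \cite{ABC} this is done with the pointwise bound $\abs{Du}^2\le M_0\,uf$, which is where
\eqref{E-ABC} enters. We estimate the measure instead.
In Section~\ref{S2} we show that the $x$-marginal of any $\mu\in\eom_F$ has a density
$\varrho$ with $\varrho^{1/q}\in W^{1,q}(\Rd)$. This is exactly what is needed to use
$\varrho$ as a test function in \eqref{EP}. It follows that \emph{every} subsolution $v$
satisfies $\int\abs{Dv}^\gamma\varrho\,\D x<\infty$, and all the integrations by parts
are then legitimate. This is carried out in Section~\ref{S3}. Section~\ref{S4} records
the consequences for the ergodic control problem.

\subsection{Notation}

We write $B_r(x)$ for the open ball of radius $r$ about $x$, and $B_r=B_r(0)$.
If $B$ is a ball, $kB$ is the concentric ball with $k$ times the radius, $(g)_B$ is the mean
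of $g$ over $B$, and $[g]_{m,B}\df\bigl((\abs{g}^m)_B\bigr)^{1/m}$.
The Lebesgue measure of $A$ is $\abs{A}$, and $\norm{\,\cdot\,}_m$ is the $L^m$ norm
for Lebesgue measure. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$,
and put $\chi_R(x)\df\chi(x/R)$.

A \emph{subsolution} of \eqref{EP} is a locally Lipschitz function $v$ such that
\begin{equation}\label{E-sub}
\int_\Rd\Bigl(Dv\cdot D\psi+\bigl(H(x,Dv)-f+\lambda\bigr)\psi\Bigr)\,\D x\,\le\,0
\end{equation}
for all nonnegative $\psi\in C_c^\infty(\Rd)$, and hence for all nonnegative, compactly
supported $\psi\in W^{1,1}(\Rd)$. Supersolutions and solutions are defined accordingly.
Solutions belong to $W^{2,m}_\loc(\Rd)$ for all $m<\infty$, and they are classical
if $f$ and $H$ are locally H\"older continuous.

\section{An estimate for the logarithmic gradient}\label{S2}

In this section $q\in(1,\infty)$ is arbitrary, and all constants depend only on $d$ and $q$.

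\begin{theorem}\label{T2.1}
Let $\nu$ be a probability measure on $\Rd$, and let $b\in L^q(\nu;\Rd)$ be such that
$\Delta\nu+\Div(b\nu)=0$ in the sense of distributions. Then $\nu=\phi^q\,\D x$ for some
nonnegative $\phi\in W^{1,q}(\Rd)$, and $\norm{D\phi}_q\le C\norm{b}_{L^q(\nu)}$.
In terms of the density $\varrho=\phi^q$,
\[
\int_\Rd\Bigl\lvert\frac{D\varrho}{\varrho}\Bigr\rvert^q\,\D\nu
\,\le\,C(d,q)\int_\Rd\abs{b}^q\,\D\nu\,.
\]
\end{theorem}

For $q=2$ this is due to Bogachev and R\"ockner \cite{BR}, with constant $1$; see also \cite{BKRS}.
For $q=1$ it is false \cite{BPS}. Bounds on $D\varrho/\varrho$ under further assumptions on
the drift can be found in \cite{MPR}. We know of no earlier proof of Theorem~\ref{T2.1}
for $q\ne2$. The argument below follows the scheme of Caffarelli and Peral \cite{CP}, which combines
harmonic approximation with an estimate of level sets. The balls are selected
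according to the oscillation of $\phi$, as in Calder\'on's maximal function \cite{Cal}.
This choice keeps the mean of $\varrho$ on a selected ball away from zero, so that
Harnack's inequality can be used.

Fix $\sigma>q$ with $\frac1\sigma>\frac1q-\frac1d$. Since $\frac{q-1}{\sigma}+\frac1q<1$, we can
choose $s\in(1,q)$ so close to $q$ that
\[
\frac1\sigma\,>\,\frac1s-\frac1d\,,\qquad\text{and}\qquad
\frac1\tau\,\df\,\frac{q-1}{\sigma}+\frac1s\,<\,1\,.
\]
For a smooth function $\phi$ and a ball $B$ of radius $r$, let
$\omega(B)\df r^{-1}[\phi-(\phi)_B]_{q,B}$. The Sobolev--Poincar\'e inequality gives
\begin{equation}\label{E-SP}
\omega(B)\,\le\,r^{-1}[\phi-(\phi)_B]_{\sigma,B}\,\le\,C\,[D\phi]_{s,B}\,.
\end{equation}

\begin{lemma}\label{L2.1}
There are constants $N$ and $C$ with the following property.
Let $\phi>0$ and $V\colon\Rd\to\Rd$ be smooth and satisfy
\begin{equation}\label{E-phi}
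\Delta(\phi^q)+\Div\bigl(\phi^{q-1}V\bigr)\,=\,0\,.
\end{equation}
If $B$ is a ball with $\omega(10B)\le\omega(B)=t$ and $t>0$, then
\[
\bigl\lvert\{x\in5B\colon\abs{D\phi(x)}>Nt\}\bigr\rvert
\,\le\,C\,\abs{B}\,t^{-q}\,[D\phi]_{s,10B}^{q-1}\,[V]_{s,10B}\,.
\]
\end{lemma}

\begin{proof}
If $B=B_r(x_0)$, the pair $(tr)^{-1}\phi(x_0+r\,\cdot\,)$, $t^{-1}V(x_0+r\,\cdot\,)$ also solves
\eqref{E-phi}. So we may assume that $B=B_1$ and $t=1$.
Means written without a ball are taken over $B_{10}$. Put
\[
\varrho\df\phi^q\,,\qquad K\df[\phi]_q\,,\qquad a\df(\phi)_{B_{10}}\le K\,,\qquad
\delta\df[D\phi]_s^{q-1}[V]_s\,.
\]
We have to bound the measure in question by $C\delta$, and so we may assume that
$\delta$ is smaller than any prescribed positive constant.

From $1=\omega(B_1)\le2[\phi]_{q,B_1}$ and from \eqref{E-SP} we obtain
\begin{equation}\label{E-K}
K\,\ge\,c\,,\qquad\text{and}\qquad[D\phi]_s\,\ge\,c\,,
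\end{equation}
with $c>0$. Therefore $[\phi]_\sigma\le a+C[D\phi]_s\le CK[D\phi]_s$, and by H\"older's inequality
\[
[\phi^{q-1}V]_\tau\,\le\,[\phi]_\sigma^{q-1}[V]_s\,\le\,CK^{q-1}\delta\,.
\]
Let $h>0$ be the harmonic function in $B_{10}$ which equals $\varrho$ on $\partial B_{10}$, and let
$e\df\varrho-h$. Then $\Delta e=-\Div(\phi^{q-1}V)$ in $B_{10}$, and $e=0$ on the boundary.
Since $\tau>1$, the Calder\'on--Zygmund estimate for the Dirichlet problem in a ball yields
\begin{equation}\label{E-e}
[e]_1+[De]_1\,\le\,CK^{q-1}\delta\,.
\end{equation}

By \eqref{E-K} and \eqref{E-e}, for small $\delta$ we have
$h(0)=(h)_{B_{10}}\ge K^q-CK^{q-1}\delta\ge\frac12K^q$. Harnack's inequality then gives
\begin{equation}\label{E-h1}
h\,\ge\,2c_1K^q\quad\text{in }B_5\,.
\end{equation}
Next, $\abs{\varrho-a^q}\le q(\phi+a)^{q-1}\abs{\phi-a}$, so that
\[
[\varrho-a^q]_1\,\le\,q\,(2K)^{q-1}[\phi-a]_q\,\le\,10\,q\,(2K)^{q-1}\,,
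\]
because $\omega(B_{10})\le1$. Together with \eqref{E-e}, this shows that $[h-a^q]_1\le CK^{q-1}$.
By the interior gradient estimate for harmonic functions,
\begin{equation}\label{E-h2}
\abs{Dh}\,\le\,C_1K^{q-1}\quad\text{in }B_5\,.
\end{equation}
At a point of $B_5$ where $\abs{e}\le c_1K^q$ and $\abs{De}\le K^{q-1}$, it follows from
\eqref{E-h1} and \eqref{E-h2} that
\[
\abs{D\phi}\,=\,\tfrac1q\,\varrho^{\frac1q-1}\abs{D\varrho}
\,\le\,\tfrac1q\,c_1^{\frac1q-1}(C_1+1)\,\eqqcolon\,N\,.
\]
By \eqref{E-e} and Chebyshev's inequality, the remaining points of $B_5$ form a set of measure at
most $C\delta(K^{-1}+1)$, which is at most $C\delta$ by \eqref{E-K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.1}]
\emph{Step 1.}
Let $\phi$ and $V$ be as in Lemma~\ref{L2.1}, and suppose in addition that
$\phi\in W^{1,q}(\Rd)$ and $V\in L^q(\Rd)$. We claim that
\begin{equation}\label{E-apriori}
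\norm{D\phi}_q\,\le\,C\norm{V}_q\,.
\end{equation}
With $M$ the uncentered Hardy--Littlewood maximal operator over balls, let
$P\df(M\abs{D\phi}^s)^{1/s}$ and $Q\df(M\abs{V}^s)^{1/s}$. Since $s<q$, we have
$\norm{P}_q\le C\norm{D\phi}_q$ and $\norm{Q}_q\le C\norm{V}_q$.

The map $r\mapsto\omega(B_r(x))$ is continuous and is bounded by $Cr^{-1-d/q}\norm{\phi}_q$.
As $r\searrow0$ it tends to $c_0\abs{D\phi(x)}$, where $c_0>0$ is the $L^q$ mean of a coordinate
function over $B_1$. Increase $N$, if necessary, so that $c_0N\ge1$.
Fix $t>0$, and let $A_t\df\{\abs{D\phi}>Nt\}$. For each $x\in A_t$ there is then a largest $r$
with $\omega(B_r(x))=t$. These radii are bounded, and $\omega(B_{10r}(x))<t$.
By Vitali's covering lemma, we can select countably many disjoint balls $B^i$ from this family
such that the balls $5B^i$ cover $A_t$.

Let $y\in B^i$. By \eqref{E-SP}, we have $t\le C_2P(y)$. The measure $\abs{A_t\cap5B^i}$ is at most
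$5^d\abs{B^i}$, and by Lemma~\ref{L2.1} it is also at most $C\abs{B^i}\,t^{-q}P(y)^{q-1}Q(y)$.
We take the geometric mean of these two bounds, average over $y\in B^i$, and sum over $i$, to get
\[
\abs{A_t}\,\le\,C\,t^{-q/2}\int_{\{C_2P\ge t\}}\bigl(P^{q-1}Q\bigr)^{1/2}\,\D y\,.
\]
Multiplying by $t^{q-1}$ and integrating over $t\in(0,\infty)$, we find that
\[
\norm{D\phi}_q^q\,\le\,C\int_\Rd P^{q-\frac12}Q^{\frac12}\,\D y
\,\le\,C\,\norm{D\phi}_q^{q-\frac12}\,\norm{V}_q^{\frac12}\,.
\]
Since $\norm{D\phi}_q$ is finite, \eqref{E-apriori} follows.

\emph{Step 2.}
Let $k_\varepsilon$ be the centered Gaussian density with covariance $\varepsilon I$, and set
$\varrho_\varepsilon\df k_\varepsilon*\nu$ and $E_\varepsilon\df k_\varepsilon*(b\nu)$.
These are smooth, $\varrho_\varepsilon>0$, and $\Delta\varrho_\varepsilon+\Div E_\varepsilon=0$.
By H\"older's inequality,
\[
\abs{E_\varepsilon}^q\,\le\,\varrho_\varepsilon^{q-1}\;k_\varepsilon*\bigl(\abs{b}^q\nu\bigr)\,,\qquad
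\abs{D\varrho_\varepsilon}^q\,\le\,\varrho_\varepsilon^{q-1}\;
\bigl(k_\varepsilon\abs{D\log k_\varepsilon}^q\bigr)*\nu\,.
\]
Thus $\phi_\varepsilon\df\varrho_\varepsilon^{1/q}$ and $V_\varepsilon\df\phi_\varepsilon^{1-q}E_\varepsilon$
satisfy the hypotheses of Step~1, with $\norm{\phi_\varepsilon}_q=1$ and
$\norm{V_\varepsilon}_q\le\norm{b}_{L^q(\nu)}$. Hence
$\norm{D\phi_\varepsilon}_q\le C\norm{b}_{L^q(\nu)}$.
Along some sequence $\varepsilon\searrow0$, $\phi_\varepsilon$ converges to a function $\phi$,
weakly in $W^{1,q}(\Rd)$ and strongly in $L^q_\loc(\Rd)$. Then $\nu=\phi^q\,\D x$, and the
estimate passes to the limit.
\end{proof}

\section{Main results}\label{S3}

From now on {\sf(H1)} is in force, and $q=\frac{\gamma}{\gamma-1}$.
Convexity and the growth bounds imply that $H(x,\cdot\,)$ is Lipschitz on bounded sets,
uniformly in $x$. We set
\[
G(x,\xi,p)\,\df\,H(x,p)+L(x,\xi)-\xi\cdot p\,\ge\,0\,,
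\]
and recall that $G(x,\xi,p)=0$ if and only if $\xi$ lies in the subdifferential $\partial_pH(x,p)$.

Let $\mu\in\eom_F$ have $x$-marginal $\nu$, and let $b(x)$ be the conditional mean of $\xi$ given $x$.
Then $b\in L^q(\nu)$ by Jensen's inequality, and \eqref{E-inv} says that $\Delta\nu+\Div(b\nu)=0$.
By Theorem~\ref{T2.1}, $\nu$ has a density $\varrho=\phi^q$ with $\phi\in W^{1,q}(\Rd)$.
In particular $\varrho\in W^{1,1}(\Rd)$, and the \emph{flux}
\[
J\,\df\,D\varrho+b\varrho\,=\,\varrho^{1/\gamma}\bigl(qD\phi+b\phi\bigr)
\]
is integrable and divergence free. This notation is used in the next two lemmas.

\begin{lemma}\label{L3.1}
Let $\mu\in\eom_F$. If $w$ is locally Lipschitz and $\int\abs{Dw}^\gamma\varrho\,\D x<\infty$, then
$\bigl(\abs{D\varrho}+\abs{b}\varrho\bigr)\abs{Dw}$ is integrable, and $\int J\cdot Dw\,\D x=0$.
\end{lemma}

\begin{proof}
Integrability follows from H\"older's inequality, since $D\phi$ and $b\phi$ are in $L^q(\Rd)$.
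By mollification, $\int J\cdot D\psi\,\D x=0$ for every compactly supported Lipschitz function $\psi$.
Taking $\psi=\chi_Rw_k$, with $w_k\df\max\{-k,\min\{w,k\}\}$, we get
\[
\Bigl\lvert\int_\Rd\chi_R\,J\cdot Dw_k\,\D x\Bigr\rvert\,\le\,\frac{Ck}{R}\,\norm{J}_1\,.
\]
Now let $R\to\infty$ and then $k\to\infty$, using dominated convergence.
\end{proof}

The following lemma extends \cite[Lemma~2.2]{ABC} to arbitrary subsolutions.
It does not use {\sf(H2)}.

\begin{lemma}\label{L3.2}
Let $v$ be a subsolution of \eqref{EP} with eigenvalue $\lambda$, and let $\mu\in\eom_F$.
Then $\int\abs{Dv}^\gamma\varrho\,\D x<\infty$, and
\begin{equation}\label{E-dual}
\mu(F)-\lambda\,\ge\,\int G\bigl(x,\xi,Dv(x)\bigr)\,\mu(\D x,\D\xi)\,,
\end{equation}
with equality if $v$ is a solution. Consequently, $\lambda^*\le\overline\lambda$.
\end{lemma}

\begin{proof}
Let $\phi_R\df\chi_R\phi$. The choice $\psi=\phi_R^q$ in \eqref{E-sub} gives
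\[
h_0^{-1}\int\abs{Dv}^\gamma\phi_R^q\,\D x\,\le\,
\int\bigl(\abs{f}+\abs{\lambda}+h_0\bigr)\varrho\,\D x
+q\int\abs{Dv}\,\phi_R^{q/\gamma}\,\abs{D\phi_R}\,\D x\,.
\]
The left-hand side is finite, and $\norm{D\phi_R}_q$ is bounded for $R\ge1$.
Young's inequality therefore bounds $\int\abs{Dv}^\gamma\phi_R^q\,\D x$ independently of $R$,
which proves the first assertion.

Next take $\psi=\chi_R\varrho$ in \eqref{E-sub}, and let $R\to\infty$.
The term containing $D\chi_R$ is $O(R^{-1})$, and the others converge by Lemma~\ref{L3.1}
and the first assertion. We obtain
\[
\int Dv\cdot D\varrho\,\D x+\int H(x,Dv)\,\D\mu\,\le\,\int f\,\D\mu-\lambda\,,
\]
with equality if $v$ is a solution. By Lemma~\ref{L3.1}, the first integral equals
$-\int b\cdot Dv\,\varrho\,\D x=-\int\xi\cdot Dv\,\D\mu$.
Adding $\int L\,\D\mu$ to both sides gives \eqref{E-dual}.
\end{proof}

We turn to supersolutions. The next two lemmas use classical barrier and Lyapunov function
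arguments; compare \cite[Lemma~2.3]{ABC}.
Given $\lambda<\lambda_\infty$, fix $\delta>0$ and $R_0>0$ such that
\begin{equation}\label{E-R0}
f(x)-H(x,0)\,\ge\,\lambda+\delta\qquad\text{for }\abs{x}\ge R_0\,.
\end{equation}

\begin{lemma}\label{L3.3}
Let $\lambda<\lambda_\infty$. There is a constant $c>0$ such that the following holds.
If $\alpha\ge0$, and $u\ge0$ is a locally Lipschitz function satisfying
$\alpha u-\Delta u+H(x,Du)\ge f-\lambda$ weakly in $\Rd$, then
\[
u(x_0)\,\ge\,cr\qquad\text{whenever }1\le r\le\abs{x_0}-R_0\text{ and }\alpha r\le1\,.
\]
In particular, $u$ is coercive if $\alpha=0$.
\end{lemma}

\begin{proof}
Let $\psi(x)\df cr^{-1}\bigl(r^2-\abs{x-x_0}^2\bigr)$, with $c\le1$. In $B_r(x_0)$ we have
$\alpha\psi\le c$, $-\Delta\psi\le2cd$, and $\abs{D\psi}\le2c$. Hence
\[
\alpha\psi-\Delta\psi+H(x,D\psi)\,\le\,H(x,0)+Cc\,\le\,f-\lambda
\]
there, once $Cc\le\delta$. Thus $w\df\psi-u$ satisfies $\alpha w-\Delta w+\beta\cdot Dw\le0$ in $B_r(x_0)$
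for some bounded vector field $\beta$, and $w\le0$ on the boundary.
The weak maximum principle \cite[Theorem~8.1]{GT} gives $w(x_0)\le0$.
\end{proof}

For a locally Lipschitz $u$, fix a locally bounded Borel version of $Du$, and let $\xi_u(x)$ be the
element of least norm of $\partial_pH(x,Du(x))$. Then $\xi_u$ is Borel measurable and locally bounded.
For the model Hamiltonian, $\xi_u=\abs{Du}^{\gamma-2}Du$.

\begin{lemma}\label{L3.4}
Let $u$ be a supersolution of \eqref{EP} which is bounded from below, with eigenvalue
$\lambda<\lambda_\infty$. There is a positive, continuous probability density
$\varrho_u\in W^{1,2}_\loc(\Rd)$ such that
\[
\mu_u(\D x,\D\xi)\,\df\,\varrho_u(x)\,\D x\;\delta_{\xi_u(x)}(\D\xi)\,\in\,\eom_F\,,\qquad
\mu_u(F)\,\le\,\lambda\,,\qquad\int\abs{Du}^\gamma\varrho_u\,\D x\,<\,\infty\,.
\]
Moreover, $\mu_u$ is the only element of $\eom_F$ carried by the graph of $\xi_u$.
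\end{lemma}

\begin{proof}
The operator $\Delta-\xi_u\cdot D$ obeys the maximum principle on $B_n$. By the Fredholm alternative
and duality, the adjoint equation
\begin{equation}\label{E-FP}
\Div\bigl(D\varrho+\xi_u\varrho\bigr)\,=\,0
\end{equation}
has a nonnegative solution in $B_n$ with boundary value $1$. Normalize these solutions to equal $1$
at the origin. By Harnack's inequality and the local H\"older and energy estimates
\cite[Chapter~8]{GT}, a subsequence converges to a positive, continuous solution
$\varrho\in W^{1,2}_\loc(\Rd)$ of \eqref{E-FP} on $\Rd$.

Write $F_u(x)\df F(x,\xi_u(x))$. Since $G(x,\xi_u,Du)=0$, we have
$-\Delta u+\xi_u\cdot Du\ge F_u-\lambda$ in the weak sense.
Let $\theta\in C^2(\RR)$ be concave, with $\theta'=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$.
By Lemma~\ref{L3.3}, $\theta(u-k)$ has compact support. Testing with $\theta'(u-k)\varrho$, and
using \eqref{E-FP}, we get
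\[
\int(F_u-\lambda)\,\theta'(u-k)\,\varrho\,\D x\,\le\,
\int\theta''(u-k)\abs{Du}^2\varrho\,\D x
+\int\bigl(D\varrho+\xi_u\varrho\bigr)\cdot D\bigl(\theta(u-k)\bigr)\,\D x\,\le\,0\,.
\]
The function $F_u$ is locally bounded. As $L(x,\xi)\ge-H(x,0)$, it follows from \eqref{E-R0} that
$F_u-\lambda\ge\delta$ outside $B_{R_0}$. Letting $k\to\infty$, we conclude by monotone convergence
that $\int(F_u-\lambda)\varrho\,\D x\le0$, and that $\varrho$ is integrable.
With $\varrho_u\df\varrho/\norm{\varrho}_1$, we have $\mu_u\in\eom_F$ and $\mu_u(F)\le\lambda$.
Also, $\xi_u\cdot Du=H+L\ge h_0^{-1}\abs{Du}^\gamma-h_0-l_0$ implies that
$\abs{Du}^\gamma\le C(1+\abs{\xi_u}^q)$, and the right-hand side is integrable against $\varrho_u$.

Finally, let $\mu\in\eom_F$ be carried by the graph of $\xi_u$, and let $\varrho_1$ and $J_1$ be its
density and flux. Then $\varrho_1\in W^{1,1}(\Rd)$ solves \eqref{E-FP}. Since $\xi_u$ is locally bounded,
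iterating the interior $L^m$ estimates for the Laplacian shows that $\varrho_1\in W^{1,m}_\loc(\Rd)$
for all $m<\infty$. Put $\bar\varrho\df\varrho_1+\varrho_u$,
$\bar J\df D\bar\varrho+\xi_u\bar\varrho$, and $z\df\varrho_1/\bar\varrho$.
Then $0\le z\le1$, $z\in W^{1,2}_\loc$, and $J_1=\bar\varrho\,Dz+z\bar J$.
Both $J_1$ and $\bar J$ are divergence free and belong to $L^1\cap L^2_\loc$, so that
\[
0\,=\,\int J_1\cdot D(\chi_Rz)\,\D x-\frac12\int\bar J\cdot D(\chi_Rz^2)\,\D x
\,=\,\int\chi_R\,\bar\varrho\,\abs{Dz}^2\,\D x+O(R^{-1})\,.
\]
Hence $z$ is constant, and $\varrho_1=\varrho_u$.
\end{proof}

Existence is obtained by the method of vanishing discount. Because the data are only measurable,
Bernstein estimates are not available, and we give the details.

\begin{lemma}\label{L3.5}
If $\gamma\in(1,2)$ and {\sf(H2)} holds, then \eqref{EP} has a nonnegative solution for some $\lambda$.
\end{lemma}

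\begin{proof}
After adding a constant to $f$, we may assume that $f\ge H(\,\cdot\,,0)$. Fix $m>d$.
We use the following standard fact. If $u\in W^{2,m}(B)$ satisfies $\abs{u}\le A$ and
$\abs{\Delta u}\le A(1+\abs{Du}^\gamma)$ in a ball $B$, then $u$ is bounded in $W^{2,m}(\frac12B)$ by a
constant depending only on $A$, $B$, $m$ and $\gamma$, and the same is true in $W^{2,m}(B)$ if $u=0$ on
$\partial B$. Indeed, with $\eta$ a cut-off function (or $\eta\equiv1$ in the second case),
integration by parts gives
$\norm{\eta Du}_{2m}^2\le C\bigl(1+\norm{\eta^2D^2u}_m\bigr)$, while the Calder\'on--Zygmund estimate and
$\gamma<2$ give $\norm{\eta^2D^2u}_m\le C_\varepsilon+\varepsilon\norm{\eta Du}_{2m}^2$ for every
$\varepsilon>0$.

\emph{Step 1.}
For $\alpha\in(0,1)$ and $n\ge1$, consider the problem
\begin{equation}\label{E-disc}
\alpha u-\Delta u+\vartheta H(x,Du)\,=\,\vartheta f\quad\text{in }B_n\,,\qquad u=0\quad\text{on }\partial B_n\,,
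\end{equation}
with $\vartheta\in[0,1]$. By the maximum principle, any solution in $W^{2,m}(B_n)$ satisfies
$0\le\alpha u\le\sup_{B_n}(f-H(\,\cdot\,,0))$, and so the solutions are bounded in $W^{2,m}(B_n)$.
The Leray--Schauder theorem, applied in $C^1(\overline B_n)$, provides a solution $u_{\alpha,n}$ for
$\vartheta=1$. Extend it by zero to $\Rd$. Its outward normal derivative on $\partial B_n$ is nonpositive,
and $H(\,\cdot\,,0)\le f$. Therefore the extension is a subsolution of \eqref{EP} with
potential $f-\alpha u_{\alpha,n}$ and eigenvalue $0$. By Lemma~\ref{L3.2},
\begin{equation}\label{E-alpha}
\alpha\int u_{\alpha,n}\,\D\mu\,\le\,\mu(F)\qquad\forall\,\mu\in\eom_F\,.
\end{equation}
Using the measures \eqref{E-muphi}, we see that $\{u_{\alpha,n}\}_n$ is bounded in $L^1_\loc$.
Since $\Delta u_{\alpha,n}\ge-h_0-f$ in $B_n$, the mean value inequality shows that it is locally
uniformly bounded, and hence bounded in $W^{2,m}$ on every ball for large $n$.
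A subsequence converges in $C^1_\loc$ to a solution $u_\alpha\ge0$ of
$\alpha u-\Delta u+H(x,Du)=f$ in $\Rd$. By \eqref{E-alpha} and Fatou's lemma,
$\lambda_\alpha\df\alpha\inf u_\alpha$ lies in $[0,\overline\lambda]$.

\emph{Step 2.}
The function $w_\alpha\df u_\alpha-\inf u_\alpha$ solves
\begin{equation}\label{E-w}
\alpha w_\alpha-\Delta w_\alpha+H(x,Dw_\alpha)\,=\,f-\lambda_\alpha\,.
\end{equation}
Lemma~\ref{L3.3}, with $\lambda=\overline\lambda$ and $r=1$, gives $w_\alpha\ge c$ outside $B_{R_0+1}$.
Thus $w_\alpha(x_\alpha)=0$ for some $x_\alpha\in B_{R_0+1}$.
The constants below do not depend on $\alpha$.

By \eqref{E-w}, we have $\Delta w_\alpha\ge h_0^{-1}\abs{Dw_\alpha}^\gamma-C_R$ in $B_{2R}$.
Testing with $\chi_R^q$ bounds $Dw_\alpha$ in $L^\gamma(B_R)$.
In $B_{R_0+2}$ we also have $\Delta w_\alpha\le w_\alpha+h_0\abs{Dw_\alpha}^2+C$, so that
$\zeta\df e^{-h_0w_\alpha}$ satisfies $\Delta\zeta\ge-h_0\zeta(w_\alpha+C)\ge-C'$.
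Since $\zeta(x_\alpha)=1$, there is a fixed $r\in(0,1)$ such that $(\zeta)_{B_r(x_\alpha)}\ge\frac34$.
As $\zeta\le1$, it follows that $\zeta\ge\frac12$, and hence $w_\alpha\le1$, on at least half of
$B_r(x_\alpha)$. Poincar\'e's inequality now bounds $w_\alpha$ in $L^1_\loc$. As in Step~1, it is then
bounded in $L^\infty_\loc$ and in $W^{2,m}_\loc$. Passing to the limit in \eqref{E-w} along a sequence
$\alpha\searrow0$ completes the proof.
\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{T3.1}
Assume {\sf(H1)} and {\sf(H2)}; the latter holds, in particular, whenever $f$ is coercive.
\begin{enumerate}
\item[\textup{(a)}]
Let $u$ be a supersolution of \eqref{EP} with eigenvalue $\lambda$ which is bounded from below, and let
$v$ be any subsolution with eigenvalue $\lambda'\ge\lambda$. Then $v-u$ is constant, and
\[
\lambda\,=\,\lambda'\,=\,\lambda^*\,=\,\overline\lambda\,=\,\mu_u(F)\,.
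\]
\item[\textup{(b)}]
Equation \eqref{EP} has at most one positive solution. If $u$ is such a solution, then its eigenvalue is
$\lambda^*=\overline\lambda$, and every subsolution with eigenvalue $\lambda^*$ differs from $u$ by a constant.
\item[\textup{(c)}]
If $u$ is a positive solution, then $\mu\in\eom_F$ belongs to $\eom_F^*$ if and only if
$\xi\in\partial_pH(x,Du(x))$ for $\mu$-a.e.\ $(x,\xi)$.
If $H$ is differentiable in $p$, then $\eom_F^*=\{\mu_u\}$.
\item[\textup{(d)}]
If $\gamma\in(1,2)$, then \eqref{EP} has exactly one positive solution.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{L3.2} and {\sf(H2)}, we have
$\lambda\le\lambda'\le\lambda^*\le\overline\lambda<\lambda_\infty$.
Hence Lemma~\ref{L3.4} applies, and gives $\overline\lambda\le\mu_u(F)\le\lambda$.
This proves the equalities in (a).

Let $w\df v-u$. Since $H(x,Dv)\ge H(x,Du)+\xi_u\cdot Dw$, we have
\begin{equation}\label{E-lin}
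-\Delta w+\xi_u\cdot Dw\,\le\,0
\end{equation}
in the weak sense. By Lemmas~\ref{L3.2} and~\ref{L3.4}, $\int\abs{Dw}^\gamma\varrho_u\,\D x<\infty$.
Let $\Psi(t)\df\log(1+e^t)$, so that $0<\Psi'<1$ and $\Psi''>0$, and let $J_u$ be the flux of $\mu_u$.
Testing \eqref{E-lin} with $\chi_R\Psi'(w)\varrho_u$ gives
\[
\int\chi_R\,\Psi''(w)\abs{Dw}^2\varrho_u\,\D x\,\le\,
-\int\chi_R\,J_u\cdot D\bigl(\Psi(w)\bigr)\,\D x
-\int\Psi'(w)\,Dw\cdot D\chi_R\;\varrho_u\,\D x\,.
\]
As $R\to\infty$, the first integral on the right tends to $0$ by Lemma~\ref{L3.1} applied to $\Psi(w)$,
and the second is $O(R^{-1})$. Since $\varrho_u>0$, we conclude that $Dw=0$ a.e. This proves (a).

If $u$ is a positive solution, then (a) with $v=u$ shows that its eigenvalue is
$\lambda^*=\overline\lambda$. The rest of (b) is then a special case of (a).

For (c), Lemma~\ref{L3.2} gives $\mu(F)-\overline\lambda=\int G(x,\xi,Du)\,\D\mu$ for all $\mu\in\eom_F$,
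which proves the first statement. If $H$ is differentiable in $p$, this says that the minimizers are
the elements of $\eom_F$ carried by the graph of $\xi_u$, and by Lemma~\ref{L3.4} the only such measure
is $\mu_u$. Finally, (d) follows from (b) and Lemma~\ref{L3.5}.
\end{proof}

\begin{remark}
For $\gamma\ge2$ we make no claim about existence under {\sf(H1)} and {\sf(H2)} alone.
For the model Hamiltonian and a locally Lipschitz, coercive $f$, a positive classical solution exists
for every $\gamma>1$ by \cite[Theorem~2.6]{BM}. In that case Theorem~\ref{T3.1}\,(b) also shows that
$\lambda^*$ is unchanged if only $C^2$ subsolutions are admitted in its definition.
\end{remark}

\subsection{Remarks on the hypotheses}\label{S3.1}

Uniqueness can fail if $\overline\lambda=\lambda_\infty$, even for the model equation, and in any dimension.
Let $\gamma\in(1,2)$ and $f(x)=f_0(x_1)$, where $f_0\in C_c^\infty((-1,1))$ is even, nonnegative and not
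identically zero. Then $\lambda_\infty=0$. Also $\overline\lambda=0$, because $F\ge0$ and we can take in
\eqref{E-muphi} functions $\phi$ supported in $\{x_1>1\}$ with $\norm{D\phi}_q$ arbitrarily small.
Let $y$ solve
\[
y'\,=\,\tfrac1\gamma\abs{y}^\gamma-f_0\,,\qquad y=0\ \text{ on }(-\infty,-1]\,.
\]
Comparison with constants gives $-(\gamma\max f_0)^{1/\gamma}\le y\le0$, so $y$ is defined on $\RR$, and
clearly $y\not\equiv0$. For $t\ge1$ we have $\abs{y}'=-\frac1\gamma\abs{y}^\gamma$, whence
$\abs{y(t)}=O\bigl(t^{-1/(\gamma-1)}\bigr)$. This is integrable since $\gamma<2$. Thus
$u(x)\df\int_{-1}^{x_1}y(t)\,\D t$ is a bounded, nonconstant solution of \eqref{EP} with $\lambda=0$, and it is
nonincreasing in $x_1$. The function $u(-x)$ is another one, and it is nondecreasing in $x_1$.

Convexity cannot be omitted from {\sf(H1)} either. For $d=1$ and any $\gamma>1$, let
\[
H(x,p)\,=\,\bigl\lvert p-\sin\bigl(\tfrac\pi2(p-x)\bigr)\bigr\rvert^\gamma\,,\qquad f(x)\,=\,\abs{x}^\gamma\,.
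\]
The growth bounds hold and $f$ is coercive. But $H(x,x)=H(x,x+1)=f(x)$, so both $\frac12x^2$ and
$\frac12(x+1)^2$ solve \eqref{EP} with $\lambda=1$.

\section{Consequences for the ergodic control problem}\label{S4}

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space, and consider
\[
\D X_t\,=\,-\xi_t\,\D t+\sqrt2\,\D W_t\,,\qquad X_0=x\,.
\]
A progressively measurable control $\xi$ is \emph{admissible} if $\Exp\int_0^T\abs{\xi_t}^q\,\D t<\infty$ for
all $T>0$. Its mean empirical measures $\mu_T$ are defined by
$\mu_T(g)\df\frac1T\Exp\int_0^Tg(X_t,\xi_t)\,\D t$, so that $\mu_T(F)$ is the average cost up to time $T$.
With Theorem~\ref{T3.1} in hand, the usual argument (see \cite{ABG} and \cite[Section~4]{ABC})
identifies the optimal cost without \eqref{E-ABC}.

\begin{theorem}\label{T4.1}
Assume {\sf(H1)} with $\gamma\in(1,2)$. Suppose that $f$ is continuous and coercive, and that $H$ is
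continuous, and differentiable in $p$. Let $u$ be the positive solution of \eqref{EP}.
Then $\liminf_{T\to\infty}\mu_T(F)\ge\lambda^*$ for every admissible control.
The feedback control $\xi_t=\xi_u(X_t)$ is admissible and satisfies $\mu_T(F)\to\lambda^*$.
For every admissible control with $\mu_T(F)\to\lambda^*$, the measures $\mu_T$ converge weakly to $\mu_u$.
\end{theorem}

\begin{proof}
The function $F$ is lower semicontinuous and coercive on $\Rd\times\Rd$.
Along any sequence $T_n\to\infty$ for which $\mu_{T_n}(F)$ is bounded, the measures $\mu_{T_n}$ are therefore
tight, and $\abs{\xi}$ is uniformly integrable. By It\^o's formula, every limit point $\mu$ satisfies
\eqref{E-inv}. Thus $\mu\in\eom_F$, and along the corresponding subsequence
\[
\lambda^*\,=\,\overline\lambda\,\le\,\mu(F)\,\le\,\liminf_{n\to\infty}\,\mu_{T_n}(F)\,.
\]
This proves the first assertion, and the last one follows from Theorem~\ref{T3.1}\,(c).

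Since $\xi_u$ is locally bounded, the equation with feedback $\xi_u$ has a unique strong solution up to
explosion. Let $\tau_n$ be its exit time from $B_n$. By the It\^o--Krylov formula,
\[
\Exp\,u(X_{T\wedge\tau_n})+\Exp\int_0^{T\wedge\tau_n}\bigl(F(X_t,\xi_u(X_t))-\lambda^*\bigr)\,\D t\,=\,u(x)\,.
\]
As $F$ is bounded from below and $u$ is coercive by Lemma~\ref{L3.3}, we have $\tau_n\to\infty$ a.s.
Fatou's lemma then gives $\mu_T(F)\le\lambda^*+u(x)/T$. So this control is admissible, and
$\mu_T(F)\to\lambda^*$ by the first assertion.
\end{proof}

\end{document}
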